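\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb{R})}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Ideal polygons and domination]{Ideal polygons and domination for cusped hyperbolic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sagman's theorem that a representation of a cusped hyperbolic orbifold group into the isometry group of a CAT$(-1)$ Hadamard manifold is dominated by a Fuchsian one with the same peripheral lengths. The Fuchsian representation and the $1$-Lipschitz map are built together by gluing regular ideal polygons. No harmonic maps are used. We also show that the reductivity hypothesis can be dropped from the Lipschitz statement.
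\end{abstract}

\maketitle

\section{Introduction}
Among the actions of a surface group on negatively curved spaces, the Fuchsian actions are the ones that move points furthest. Domination theorems make this principle precise.

Let $\rho_1,\rho_2$ be isometric actions of a group $\Gamma$ on spaces $X_1,X_2$. One says $\rho_1$ \textit{dominates} $\rho_2$ when some equivariant map $X_1\to X_2$ is $1$-Lipschitz, and \textit{strictly dominates} it when some such map has Lipschitz constant less than $1$. Write $\ell(\psi)=\inf_x d(x,\psi x)$ for the translation length of an isometry $\psi$. Domination implies $\ell(\rho_2(\gamma))\le \ell(\rho_1(\gamma))$ for all $\gamma$, and this weaker property is called domination \textit{in length spectrum}.

For closed surface groups, dominating Fuchsian representations were found by Deroin-Tholozan \cite{DT} for Riemannian targets of curvature at most $-1$, and by Gu\'eritaud-Kassel-Wolff \cite{GKW} when the target is the hyperbolic plane $\HH$. Sagman \cite{Sag} treated non-compact orbifolds, where one also wants to keep the peripheral lengths unchanged, and deduced the existence of new anti-de Sitter $3$-manifolds. Our purpose is to prove his theorem by elementary geometry.

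\subsection{Statement of main results}
Throughout, $\Gamma\subset\PSL$ is discrete and the orbifold $M=\HH/\Gamma$ is non-compact of finite volume. The \textit{peripheral} elements of $\Gamma$ are its parabolic elements. We call $j:\Gamma\to\PSL$ \textit{Fuchsian} if it is the holonomy of a complete hyperbolic structure on the orbifold $M$, with cusps or funnels. Such a $j$ is discrete and faithful, and it is geometrically finite because $\Gamma$ is finitely generated. An action on a CAT$(-1)$ Hadamard manifold is \textit{reductive} if it fixes no point at infinity, or else preserves a point or a geodesic.

\begin{thm}\label{main}
(Sagman \cite[Theorem 1.2]{Sag}) Let $(X,g)$ be a $\mathrm{CAT}(-1)$ Hadamard manifold. For every representation $\rho:\Gamma\to\Isom(X,g)$ there is a geometrically finite Fuchsian representation $j_M$ with the following properties.
\begin{enumerate}[(i)]
\item $j_M$ dominates $\rho$ in length spectrum, and dominates $\rho$ when $\rho$ is reductive.
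\item $\ell(j_M(\gamma))=\ell(\rho(\gamma))$ for each peripheral $\gamma$. Thus $j_M(\gamma)$ is hyperbolic when $\rho(\gamma)$ is hyperbolic, and parabolic otherwise.
\item $j_M$ is strictly dominated by each member of a one-parameter family of pairwise non-conjugate convex cocompact Fuchsian representations.
\end{enumerate}
\end{thm}

A short extra argument gives the following improvement, which is anticipated in \cite[Section 2.3]{Sag}. It plays no part in the proof of Theorem \ref{main}.

\begin{prop}\label{extra}
In Theorem \ref{main}, $j_M$ can be chosen to dominate $\rho$ whether or not $\rho$ is reductive.
\end{prop}

\subsection{Outline of paper and strategy of proof}
Send each cusp to an ideal fixed point of its monodromy. If an ideal triangle of $\HH$ with vertices at cusps receives three distinct points, it maps to the target by a $1$-Lipschitz map that is isometric on the sides. Reglue the triangles so that these maps agree along the edges. The holonomy of the new surface is $j_M$, and the peripheral lengths are correct because the edges are mapped isometrically.

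Three things obstruct this plan: an elliptic isometry may have no ideal fixed point, the two ends of an edge may be sent to the same point, and $M$ may have cone points. In Section 2 we remove the first obstruction by adding a dimension to $X$. In Section 3 we remove the other two by allowing two kinds of polygons besides triangles. Section 4 contains the gluing, and obtains (iii) from the Schwarz lemma.

Besides textbook facts, we quote only the existence of a decomposition of $M$ into ideal polygons and Reshetnyak's majorization theorem for a single triangle.

\subsection{Other work}
To our knowledge, the only earlier proof in this generality is the original one. It constructs infinite energy harmonic maps, finds their asymptotics, compares energy densities by a maximum principle at infinity, and parametrizes Teichm\"uller spaces by meromorphic quadratic differentials. Part (iii) then comes from strip deformations. None of these steps is needed here.

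The closest argument to ours is that of Gupta-Su \cite{GS}, for $X=\HH^3$ and torsion free $\Gamma$. They straighten the pleated plane of a framed representation, following ideas of Thurston \cite{Th} and Fock-Goncharov \cite{FG}, and the plan above is modelled on theirs. They use a triangulation theorem of Allegretti-Bridgeland \cite[Theorem 9.1]{AB} and handle degenerate representations separately, relying on \cite{Sag} in the co-axial case. They also prove a strict inequality for non-peripheral simple curves, which we do not address. Barman-Gongopadhyay \cite{BG} obtain length spectrum domination for a special class of representations into $\mathrm{PU}(2,1)$. Our Proposition \ref{tiling} is a variant of the theorem of Allegretti-Bridgeland, and shares with it the idea of reducing the number of bad edges.

Martin-Baillon \cite{MB} glues comparison triangles, filled by Reshetnyak's theorem, to treat closed surfaces. Our angle estimate at a cone point is analogous to his estimate at a vertex of a discrete harmonic map. Lengthening geodesics by the Schwarz lemma is a known device; see \cite{Gen,FB}. The replacement of a non-reductive action by an action on a line is taken from \cite{DT,Sag}. What we add is the use of the enlarged target and of the two extra kinds of polygons, which lets one construction cover variable curvature, elliptic monodromy, co-axial actions, and torsion.

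\section{Representations and framings}

\subsection{Isometries and Busemann functions}
We recall some standard properties of a CAT$(-1)$ Hadamard manifold $X$; see \cite{BH}. Geodesics have unit speed. Two distinct points $x,y$ of the compact space $X\cup\partial_\infty X$ are joined by a unique oriented geodesic $[x,y]$, whose closure varies continuously with $x$ and $y$. Two rays with the same endpoint satisfy $d(r_1(t),r_2(t+a))\to0$ for some $a\in\RR$. Closed horoballs with distinct centres have compact intersection. The nearest point projection $\pr_C$ onto a closed convex set $C$ is $1$-Lipschitz.

An isometry $\psi$ is \textit{elliptic} if it fixes a point of $X$, as it must if it has finite order. It is \textit{hyperbolic} if $\ell(\psi)>0$, and then it translates an axis. Otherwise it is \textit{parabolic}; it then fixes a point of $\partial_\infty X$ and preserves no geodesic.

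For $\xi\in\partial_\infty X$, let $b_\xi$ be a Busemann function, so that $-\nabla b_\xi$ is the unit vector field pointing to $\xi$. An isometry $\psi$ fixing $\xi$ satisfies $b_\xi\circ\psi=b_\xi-m_\xi(\psi)$, where $m_\xi$ is a homomorphism from the stabilizer of $\xi$ to $\RR$.

\begin{lem}\label{shift}
Let $\psi$ fix $\xi$ and let $r$ be a ray ending at $\xi$. Then $d(\psi r(t),r(t+a))\to0$ if and only if $a=m_\xi(\psi)$. Moreover $\ell(\psi)=|m_\xi(\psi)|$.
\end{lem}

\begin{proof}
Some $a$ has this property, and applying $b_\xi$ shows that any such $a$ equals $m_\xi(\psi)$. Hence $\ell(\psi)\le\lim d(\psi r(t),r(t))=|m_\xi(\psi)|$. The reverse inequality holds because $b_\xi$ is $1$-Lipschitz.
\end{proof}

\subsection{Adding a dimension}
Give $Y=X\times\RR$ the complete metric $\cosh^2(t)\,g+dt^2$. For example, $X=\HH$ gives $Y=\HH^3$. A tangent plane of $Y$ has a basis $v$, $\cos\alpha\,\partial_t+\sin\alpha\, w$, with $v,w$ orthonormal and tangent to the first factor. By the formula for warped products \cite[Section 7]{BO}, its curvature is
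$$-\cos^2\alpha+\sin^2\alpha\,\frac{K_X(v,w)-\sinh^2t}{\cosh^2t}\le-1.$$
So $Y$ is again a CAT$(-1)$ Hadamard manifold. Isometries of $X$ act on $Y$ through the first factor, and the projection $Y\to X=X\times\{0\}$ is an equivariant $1$-Lipschitz retraction. Translation lengths in $X$ and $Y$ therefore agree, and it is enough to dominate the action on $Y$.

The gain is that every isometry of $X$ fixes a point of $\partial_\infty Y$. Indeed, one that fixes $p\in X$ fixes both ends of the geodesic $\{p\}\times\RR$.

\subsection{Framings}
Let $\mathcal C\subset\partial_\infty\HH$ be the set of parabolic fixed points of $\Gamma$, and let $\gamma_c$ generate the stabilizer of $c\in\mathcal C$.

\begin{defn}
A \textit{framing} of $\rho$ is a $\rho$-equivariant map $\phi:\mathcal C\to\partial_\infty Y$. We call $\rho$ \textit{exceptional} if it fixes a point of $\partial_\infty X$ and every $\rho(\gamma_c)$ is parabolic.
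\end{defn}

A framing amounts to a free choice of a fixed point of $\rho(\gamma_c)$ in $\partial_\infty Y$ for one $c$ in each $\Gamma$-orbit. In particular framings exist. Note also that an exceptional representation is not reductive.

\begin{lem}\label{framing}
If $\rho$ fixes no point of $X$ and is not exceptional, it has a non-constant framing.
\end{lem}

\begin{proof}
Suppose all framings are constant. Then any point of $\partial_\infty Y$ fixed by some $\rho(\gamma_c)$ is the value of a constant framing, and so is fixed by $\rho(\Gamma)$.

If some $\rho(\gamma_c)$ fixed $p\in X$, then $\rho(\Gamma)$ would preserve $\{p\}\times\RR$ and hence fix $p$. If some $\rho(\gamma_c)$ were hyperbolic, then $\rho(\Gamma)$ would fix the ends $\xi,\eta$ of its axis. In that case $M$ has only one cusp, since otherwise we could send one orbit in $\mathcal C$ to $\xi$ and the others to $\eta$. But then $\gamma_c$ is a product of commutators and elements of finite order. So $m_\xi(\rho(\gamma_c))=0$, contradicting Lemma \ref{shift}.

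Thus every $\rho(\gamma_c)$ is parabolic, and its fixed point in $\partial_\infty X$ is fixed by $\rho(\Gamma)$. This says that $\rho$ is exceptional.
\end{proof}

\section{Ideal polygons}
In this section we fix a non-constant framing $\phi$.

\subsection{Tilings}

\begin{defn}
A \textit{tiling} is a $\Gamma$-invariant, locally finite decomposition of $\HH$ into finite-sided ideal polygons, whose set of vertices is $\mathcal C$.
\end{defn}

Tilings exist. For instance, Epstein-Penner \cite{EP} construct one for a torsion free subgroup of finite index from any invariant family of disjoint horoballs at the points of $\mathcal C$. It depends only on the horoballs, so it is $\Gamma$-invariant when they are.

The dual graph of a tiling is a tree. The stabilizer $\Gamma_P$ of a tile $P$ with $k$ sides is a finite cyclic group, which shifts the vertices cyclically. The image of $P$ in $M$ has area $(k-2)\pi/|\Gamma_P|\ge\pi/3$, so there are finitely many orbits of tiles and of edges.

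We call $P$ \textit{rotational} if $\Gamma_P$ is transitive on its vertices, and \textit{alternating} if $\phi$ takes two values alternately around its vertices. A geodesic $[u,v]$ with $u,v\in\mathcal C$ is \textit{good} if $\phi(u)\ne\phi(v)$ and \textit{bad} otherwise. These notions are $\Gamma$-invariant.

\begin{prop}\label{tiling}
There is a tiling whose edges are all good, and in which each tile is a triangle with trivial stabilizer, or alternating, or rotational.
\end{prop}

\begin{proof}
We use the following move. Let $u,v,w$ be consecutive vertices of a non-rotational tile $P$ with at least four sides. No element of $\Gamma_P$ carries $v$ to a neighbouring vertex, so no two translates of the diagonal $[u,w]$ cross. We can therefore \textit{cut} along all of them, and get a tiling in which $uvw$ is a tile.

Take a tiling with the fewest orbits of bad edges, and suppose it has a bad edge. It also has a good edge, since $\phi$ is not constant. As the dual graph is connected, some tile $P$ has sides of both kinds. This tile is not rotational, and it has consecutive vertices with $\phi(u)=\phi(v)\ne\phi(w)$. Cutting along the good diagonal $[u,w]$ if necessary, we may assume $P$ is the triangle $uvw$. Its only bad side is $[u,v]$.

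Now erase all translates of $[u,v]$. Each erased edge borders a translate of $P$, and that translate has no other erased side. So each region formed by merging consists of one old tile with triangles attached to some of its sides, and is a finite-sided ideal polygon. We have found a tiling with fewer orbits of bad edges, a contradiction.

So all edges are good. Continue to cut along good diagonals for as long as the move allows. The process stops, because a cut replaces one orbit of tiles by at most two orbits of tiles with fewer sides. At the end, a non-rotational tile is either a triangle, in which case its stabilizer is trivial, or has $\phi(u)=\phi(w)$ for all consecutive vertices $u,v,w$, in which case it is alternating.
\end{proof}

\subsection{Filling the tiles}
Fix a tiling as in Proposition \ref{tiling}. For each tile $P$, take a \textit{regular} ideal polygon $R_P$ with the same number of sides, and label its vertices in positive cyclic order by those of $P$. Each $\gamma\in\Gamma$ acts on the labels, and so determines an orientation preserving isometry $\gamma:R_P\to R_{\gamma P}$. In particular $\Gamma_P$ acts on $R_P$ by rotations.

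\begin{prop}\label{filling}
For each tile $P$ there is a $\Gamma_P$-equivariant $1$-Lipschitz map $f_P:R_P\to Y$ taking each side $[u,v]$ isometrically onto $[\phi(u),\phi(v)]$.
\end{prop}

We need the triangle case of the majorization theorem \cite{Res}; see \cite{AKP} for a textbook proof.

\begin{thm}\label{resh}
(Reshetnyak) Given a geodesic triangle in a $\mathrm{CAT}(-1)$ space, let $T\subset\HH$ be the solid triangle with the same side lengths. There is a $1$-Lipschitz map from $T$ to the space that takes each side isometrically onto the corresponding side.
\end{thm}

Ideal vertices are allowed by passing to a limit.

\begin{lem}\label{triangle}
Let $y_1,y_2,y_3\in Y\cup\partial_\infty Y$ be distinct. There are distinct $x_1,x_2,x_3\in\HH\cup\partial_\infty\HH$ and a $1$-Lipschitz map $h:\HH\to Y$ taking each $[x_i,x_k]$ isometrically onto $[y_i,y_k]$. In particular $x_i$ is ideal exactly when $y_i$ is.
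\end{lem}

\begin{proof}
Choose $y_i^n\in Y$ tending to $y_i$, and let $T_n$ be the comparison triangle of $y_1^n,y_2^n,y_3^n$. Precomposing the map of Theorem \ref{resh} with $\pr_{T_n}$ gives a $1$-Lipschitz map $h_n:\HH\to Y$. Hyperbolic triangles have inradius less than $1$, so we may place the $T_n$ so that all their sides pass within distance $1$ of a fixed point $o$.

Then $h_n(o)$ is within distance $1$ of the three segments $[y_i^n,y_k^n]$. An accumulation point of $h_n(o)$ in $\partial_\infty Y$ would be an endpoint of all three geodesics $[y_i,y_k]$, which is impossible. Hence $h_n(o)$ is bounded. By Arzel\`a-Ascoli, along a subsequence $h_n$ converges locally uniformly to a $1$-Lipschitz map $h$, and the vertices of $T_n$ converge to points $x_i$. Parametrize each side of $T_n$ from its point nearest to $o$. In the limit, $h$ takes $[x_i,x_k]$ isometrically onto $[y_i,y_k]$.
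\end{proof}

\begin{proof}[Proof of Proposition \ref{filling}]
If $P$ is a triangle with trivial stabilizer, this is Lemma \ref{triangle}, since all ideal triangles in $\HH$ are isometric. For the other cases, let $o$ be the centre of $R_P$, and call the perpendicular segments from $o$ to the sides \textit{spokes}.

\smallskip
\textit{Suppose $P$ is alternating}, with values $\xi$ and $\eta$. The finite group $\rho(\Gamma_P)$ preserves $[\eta,\xi]$ and fixes a point on it. Identify this geodesic with $\RR$, with that point at $0$ and $\xi$ at $+\infty$. The union $Z$ of the spokes cuts $R_P$ into kites, one for each vertex. Put
$$f_P(z)=\pm d(z,Z),$$
with the plus sign on the kites whose vertex is sent to $\xi$. This map is equivariant. It is $1$-Lipschitz because a segment joining two different kites meets $Z$. For $z$ on a side of $R_P$, the reflection symmetry of the kite containing $z$ shows that the nearest point of $Z$ is on the spoke to that side, and hence is the foot of that spoke. So $f_P$ takes each side isometrically onto $\RR$.

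\smallskip
\textit{Suppose $P$ is rotational}, with $k$ sides. Let $\sigma\in\Gamma_P$ take a vertex $u$ to the next vertex $v$. Put $\psi=\rho(\sigma)$ and $\xi=\phi(u)$, so that $\psi^k=1$ and $\psi\xi=\phi(v)\ne\xi$.

We first find a fixed point $p$ of $\psi$ at which $\xi$ and $\psi\xi$ subtend an angle of at least $2\pi/k$. The fixed set $F\subset Y$ of $\psi$ is a non-empty closed submanifold. On $F$, the function $b_\xi$ agrees with $b_\xi\circ\psi^{-1}$, which is a Busemann function at $\psi\xi$. The sublevel sets of $b_\xi|_F$ are therefore compact, and $b_\xi|_F$ has a minimum at some $p$. The unit vector $w$ at $p$ pointing to $\xi$ is orthogonal to $T_pF=\ker(d\psi_p-1)$. All other eigenvalues of the orthogonal map $d\psi_p$ are non-trivial $k$-th roots of unity. Hence $\langle w,d\psi_p w\rangle\le\cos(2\pi/k)$, as required.

Apply Lemma \ref{triangle} to $\xi,\psi\xi,p$. We get a map $h$ and a possibly degenerate solid triangle $T$, with two ideal vertices and a finite vertex $q$. Since $h$ is $1$-Lipschitz and isometric on the sides, the angle at $q$ is at least the angle at $p$, and so at least $2\pi/k$. The sector $S\subset R_P$ with vertices $u,v,o$ has angle exactly $2\pi/k$ at $o$. We may thus place $T$ inside $S$, with ideal vertices $u,v$ and with $q$ on the spoke to $[u,v]$.

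Let $\tau$ be the reflection in this spoke. The projection $\pr_T$ fixes $[u,v]$ pointwise and commutes with $\tau$. It also maps $[o,u]$ into $[q,u]$: a shortest path from $z\in[o,u]$ to $T$ ends on $[q,u]\cup[q,v]$, and by symmetry it does not cross the spoke. On $[q,u]$ we have $h\circ\tau=\psi\circ h$, because both maps are isometries onto $[p,\psi\xi]$. Since $\sigma=\tau$ on $[o,u]$, we obtain
$$h(\pr_T(\sigma z))=h(\tau\,\pr_T(z))=\psi\, h(\pr_T(z)),\qquad z\in[o,u].$$
So $h\circ\pr_T|_S$ extends to a continuous equivariant map $f_P$ on $R_P$, with the required behaviour on the sides. It is $1$-Lipschitz on each sector, and hence on $R_P$.
\end{proof}

\section{The proof of Theorem \ref{main}}

\subsection{Gluing}\label{gluing}
Assume $\rho$ is not exceptional. We construct a Fuchsian $j_M$ that dominates $\rho$ and satisfies (ii). If $\rho$ fixes a point of $X$, the inclusion $\Gamma\subset\PSL$ and a constant map will do. Otherwise Lemma \ref{framing} gives a non-constant framing $\phi$, and Section 3 applies.

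Choose $f_P$ for one tile in each orbit, and define the remaining maps by $f_{\gamma P}\circ\gamma=\rho(\gamma)\circ f_P$. When two tiles $P,Q$ share an edge $[u,v]$, the sides of $R_P$ and $R_Q$ with these labels both map isometrically onto $[\phi(u),\phi(v)]$. Glue them by the unique isometry under which $f_P$ and $f_Q$ agree. The result is an oriented hyperbolic surface $D$ with an isometric action of $\Gamma$, together with a continuous equivariant map $f:D\to Y$.

There is an equivariant homeomorphism $\HH\to D$ taking each $P$ to $R_P$. To see this, choose isometries of the edges equivariantly; an edge stabilizer has order at most two, and we match its fixed points when it is non-trivial. Then extend over one tile $P$ in each orbit by coning in the Klein model from an interior point fixed by $\Gamma_P$.

Since the dual graph is a tree, we can lay the polygons $R_P$ out in $\HH$ one at a time. Each new polygon is attached along a side of the ideal polygon built so far and lies beyond that side, so the union is again an ideal polygon. This identifies $D$ with a convex open subset of $\HH$. The action on $D$ extends to a representation $j_M:\Gamma\to\PSL$, which is discrete and faithful because the action on $D$ is properly discontinuous and faithful.

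A segment in $D$ meets finitely many polygons, so $f$ is $1$-Lipschitz and extends to the closure $\overline D\subset\HH$. The composition
$$\HH\xrightarrow{\ \pr_{\overline D}\ }\overline D\xrightarrow{\ f\ }Y\longrightarrow X$$
is equivariant and $1$-Lipschitz. Thus $j_M$ dominates $\rho$.

Let $\gamma$ be peripheral, with fixed point $c$. Any two tiles with vertex $c$ are joined by a chain of tiles meeting along edges that end at $c$. Hence all vertices labelled $c$ are laid out at a single point $\hat c\in\partial_\infty\HH$, and $j_M(\gamma)$ fixes $\hat c$. Let $r$ be a ray running along a side of some $R_P$ to its vertex labelled $c$. Then $f\circ r$ is a geodesic ray ending at $\phi(c)$. For $a=m_{\hat c}(j_M(\gamma))$, Lemma \ref{shift} gives
$$d\big(\rho(\gamma)f(r(t)),f(r(t+a))\big)\le d\big(j_M(\gamma)r(t),r(t+a)\big)\to0.$$
The same lemma in $Y$ now yields $\ell(\rho(\gamma))=|a|=\ell(j_M(\gamma))$. An element of infinite order in a discrete subgroup of $\PSL$ is not elliptic, so (ii) follows.

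Finally, each $\hat c$ is fixed by an element of infinite order and so lies in the limit set of $j_M(\Gamma)$. The invariant convex set $\overline D$ is therefore the convex hull of the limit set, and $M\cong D/j_M(\Gamma)$ is the interior of the convex core. Attaching the funnels does not change the topological type, so $j_M$ is Fuchsian.

\subsection{Exceptional representations}\label{exceptional}
Let $\rho$ be exceptional, with fixed point $\xi$. It is not reductive, so (i) asks only for domination in length spectrum. Put $\mu=m_\xi\circ\rho$, and let $\rho'(\gamma)\in\PSL$ be the translation by $\mu(\gamma)$ along a fixed oriented geodesic of $\HH$. By Lemma \ref{shift}, $\rho'$ and $\rho$ have the same translation lengths. Peripheral elements act trivially under $\rho'$, so $\rho'$ is not exceptional. Applying subsection \ref{gluing} to $\rho'$ proves (i) and (ii) for $\rho$.

\subsection{Strict domination}
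The orbifold $N=\HH/j_M(\Gamma)$ has finitely many ends, and at least one. Choose disjoint neighbourhoods of them that avoid the cone points and are conformally cylinders $S^1\times[0,L_i)$, with $L_i\le\infty$. For $0<t<\min L_i$, let $N_t$ be the complement in $N$ of the sets $S^1\times[t,L_i)$. The inclusion $N_t\to N$ is isotopic to a homeomorphism, so the preimage $\Omega_t\subset\HH$ of $N_t$ is equivariantly homeomorphic to $\HH$. Take a Riemann map $h_t:\HH\to\Omega_t$ and set
$$j_t(\gamma)=h_t^{-1}\circ j_M(\gamma)\circ h_t\in\PSL.$$
Then $j_t$ is Fuchsian, with quotient conformal to $N_t$. The ends of $N_t$ have finite modulus, so none is a cusp and $j_t$ is convex cocompact.

The map $h_t:\HH\to\HH$ is $(j_t,j_M)$-equivariant, and we claim it is a uniform contraction. Since $N_t$ is relatively compact in the non-compact orbifold $N$, there is an $A$ such that each point $h_t(z)$ is within distance $A$ of a point outside $\Omega_t$. Use the disk model centred at the latter point, and write $|h_t(z)|=e^{-s}$, so that $s\ge s_0:=\log\coth(A/2)>0$. Now $h_t$ maps into the punctured disk. At $h_t(z)$, the hyperbolic metrics of the disk and the punctured disk have densities $2/(1-e^{-2s})$ and $e^s/s$. The Schwarz-Pick lemma therefore gives
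$$\|dh_t(z)\|\le\frac{2se^{-s}}{1-e^{-2s}}=\frac{s}{\sinh s}\le\frac{s_0}{\sinh s_0}<1.$$
So $j_t$ strictly dominates $j_M$.

For $t<t'$, the proper inclusion $\Omega_t\subset\Omega_{t'}$ strictly decreases the Poincar\'e metric at each point. Hence $\ell(j_{t'}(\gamma))<\ell(j_t(\gamma))$ for $\gamma$ of infinite order, and no two of the $j_t$ are conjugate. This proves (iii), and with it Theorem \ref{main}. \qed

\subsection{Digression: removing reductivity}
The proof below pushes an arbitrary equivariant map towards the fixed point at infinity. The same flow is used in \cite[Section 3.3]{Sag} to construct maps of finite energy.

\begin{proof}[Proof of Proposition \ref{extra}]
By subsection \ref{gluing} we may assume $\rho$ is exceptional. Repeat subsection \ref{exceptional} with $2\mu$ in place of $\mu$. This gives a Fuchsian $j_M$ whose quotient has only cusps as ends, and (ii) and (iii) hold as before. Projecting the dominating map to the invariant geodesic and halving, we get a $\frac12$-Lipschitz function $u:\HH\to\RR$ with $u\circ j_M(\gamma)=u+\mu(\gamma)$.

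Choose disjoint cusp neighbourhoods in $\HH/j_M(\Gamma)$. Lift each to one horoball, written $\{y\ge1\}$ in suitable upper half-plane coordinates $x+iy$. Since $X$ is contractible and finite groups of isometries have fixed points, there is a smooth $(j_M,\rho)$-equivariant map $G:\HH\to X$ that is independent of $y$ on these horoballs. There $b_\xi\circ G$ and $\|dG\|/y$ are bounded, being periodic in $x$.

For constants $A,B$, set $v=u+B$ off the preimage of the cusp neighbourhoods, and
$$v=\max(u+B,\ \log y+A)$$
on the chosen horoballs. Extend by $v\circ j_M(\gamma)=v+\mu(\gamma)$, which is consistent because $\mu$ vanishes on peripheral elements. If $B$ is large relative to $A$, then $v$ is locally Lipschitz. Let $f(z)$ be the point with $b_\xi=-v(z)$ on the geodesic through $G(z)$ and $\xi$. The map $f$ is equivariant, and is obtained by flowing $G$ towards $\xi$ for time $s=v+b_\xi\circ G$.

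In curvature at most $-1$, this flow is $C^1$, and in time $s\ge0$ it multiplies the lengths of vectors tangent to horospheres by at most $e^{-s}$ \cite{HI}. So $f$ is locally Lipschitz. Where $s\geq 0$, the component of $df$ normal to the horospheres has norm $|dv|$, and the tangential component has norm at most $e^{-s}\|dG\|$. Take $A$ so large that $s\ge0$ and $e^{-s}\|dG\|\le\frac12$ over the cusp neighbourhoods. Then take $B$ so large that the same holds over the relatively compact complement.

Almost everywhere on $\{v=u+B\}$ we now have $\|df\|\le\frac12+\frac12$. On the remaining open set, $df$ sends $y\partial_y$ to a unit normal vector and $y\partial_x$ to a tangential vector of length at most $\frac12$, so $\|df\|=1$. Hence $f$ is $1$-Lipschitz.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKP}
S. Alexander, V. Kapovitch, and A. Petrunin.
\newblock {\em Alexandrov geometry: foundations}.
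\newblock arXiv:1903.08539.

\bibitem{AB}
D. Allegretti and T. Bridgeland.
\newblock The monodromy of meromorphic projective structures.
\newblock {\em Trans. Amer. Math. Soc.}, 373:6321--6367, 2020.

\bibitem{BG}
P. Barman and K. Gongopadhyay.
\newblock On the domination of surface-group representations in $\mathrm{PU}(2,1)$.
\newblock arXiv:2506.03838.

\bibitem{BO}
R. L. Bishop and B. O'Neill.
\newblock Manifolds of negative curvature.
\newblock {\em Trans. Amer. Math. Soc.}, 145:1--49, 1969.

\bibitem{BH}
M. R. Bridson and A. Haefliger.
\newblock {\em Metric spaces of non-positive curvature}.
\newblock Springer-Verlag, Berlin, 1999.

\bibitem{DT}
B. Deroin and N. Tholozan.
\newblock Dominating surface group representations by Fuchsian ones.
\newblock {\em Int. Math. Res. Not. IMRN}, (13):4145--4166, 2016.

\bibitem{EP}
D. B. A. Epstein and R. C. Penner.
\newblock Euclidean decompositions of noncompact hyperbolic manifolds.
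\newblock {\em J. Differential Geom.}, 27:67--80, 1988.

\bibitem{FG}
V. Fock and A. Goncharov.
\newblock Moduli spaces of local systems and higher Teichm\"uller theory.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 103:1--211, 2006.

\bibitem{FB}
M. Fortier Bourque.
\newblock The converse of the Schwarz lemma is false.
\newblock {\em Ann. Acad. Sci. Fenn. Math.}, 41:235--241, 2016.

\bibitem{Gen}
M. Gendulphe.
\newblock Trois applications du lemme de Schwarz aux surfaces hyperboliques.
\newblock arXiv:1404.4487.

\bibitem{GKW}
F. Gu\'eritaud, F. Kassel, and M. Wolff.
\newblock Compact anti-de Sitter 3-manifolds and folded hyperbolic structures on surfaces.
\newblock {\em Pacific J. Math.}, 275(2):325--359, 2015.

\bibitem{GS}
S. Gupta and W. Su.
\newblock Dominating surface-group representations into $\mathrm{PSL}_2(\mathbb{C})$ in the relative representation variety.
\newblock arXiv:2003.13572.

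\bibitem{HI}
E. Heintze and H.-C. Im Hof.
\newblock Geometry of horospheres.
\newblock {\em J. Differential Geom.}, 12(4):481--491, 1977.

\bibitem{MB}
F. Martin-Baillon.
\newblock Dominating CAT$(-1)$ surface group representations by Fuchsian ones.
\newblock arXiv:2011.03954.

\bibitem{Res}
Yu. G. Reshetnyak.
\newblock Inextensible mappings in a space of curvature no greater than $K$.
\newblock {\em Siberian Math. J.}, 9:683--689, 1968.

\bibitem{Sag}
N. Sagman.
\newblock Infinite energy equivariant harmonic maps, domination, and anti-de Sitter 3-manifolds.
\newblock {\em J. Differential Geom.}, 124(3):553--598, 2023.
\newblock Numbering follows arXiv:1911.06937.

\bibitem{Th}
W. P. Thurston.
\newblock {\em The geometry and topology of three-manifolds}.
\newblock Princeton University lecture notes, 1979.

\end{thebibliography}

\end{document}
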